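\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
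\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Large prime factors of class numbers]{Large prime factors of class numbers in $p$-adic Lie towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R58; Secondary 11R23, 11R29, 05C25, 22E20}

\begin{abstract}
Let $K_\infty/K$ be an infinite, finitely ramified $p$-adic Lie extension of a global function field, whose layers $K_n$ do not all have genus~$0$. We show that for every large $n$ the class number of $K_n$ has a prime factor $\ell$ with $\ell^{p-1}\equiv\pm1$ modulo $p^{n-c}$, where $c$ is a constant. When $K$ has characteristic $p$ we assume a weak bound on the genus of $K_n$. In particular, infinitely many primes divide the class numbers in the tower. We prove the same for the numbers of spanning trees in any $p$-adic Lie tower of finite graphs whose Lie algebra is not solvable, for instance for Cayley graphs of the groups $\SL_d(\Z/p^n\Z)$.
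\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sintro}

Iwasawa theory describes the power of $p$ that divides the class numbers in a $p$-adic tower of fields. This is often a small part of the class number, and one would like to know what the rest is made of. For the cyclotomic $\Z_p$-extension of an imaginary abelian field, Washington \cite{Wa1,Wa2} showed that infinitely many primes occur, and that every prime other than $p$ occurs to a bounded power. Curves over finite fields have class numbers as well, and for a finite graph their role is played by the number of spanning trees. Both have a large supply of non-commutative towers, which raises

\begin{question}\label{question}
In which infinite pro-$p$ towers of curves over a finite field, or of finite graphs, do infinitely many primes divide the class numbers?
\end{question}

\noindent
Although the class numbers usually grow exponentially with the degree, this does not answer the question, as a few fixed primes could absorb all the growth. We deal with the towers that are studied in non-commutative Iwasawa theory, those whose group $G$ is an infinite compact $p$-adic Lie group. Such a group has an open normal uniform subgroup $G_0$ (see \cite{DDMS}). We fix one, write $G_n=G_0^{p^n}$, and call the covering with group $G/G_n$ the $n$th \emph{layer}.

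\begin{theorem}\label{ithmcurves}
Let $K$ be a global function field, and $K_\infty/K$ an infinite $p$-adic Lie extension in which finitely many places ramify. Let $g_n$ be the genus of the $n$th layer $K_n$, and suppose that $g_n>0$ for some $n$. If $K$ has characteristic~$p$, suppose also that $\log\log (g_n+3)=o(n)$. Then there is an integer $c$ such that for all large $n$ the class number of $K_n$ has a prime factor $\ell$ with
$$
  \ell^{p-1}\equiv\pm1 \pmod{p^{n-c}}.
$$
\end{theorem}

\begin{theorem}\label{ithmgraphs}
Let $X$ be a finite connected graph, and $\pi_1(X)\to G$ a homomorphism with dense image to a compact $p$-adic Lie group whose Lie algebra is not solvable. Then there is an integer $c$ such that for all large $n$ the number of spanning trees of the $n$th layer $X_n$ has a prime factor $\ell$ with
$$
  \ell^{p-1}\equiv\pm1 \pmod{p^{n-c}}.
$$
\end{theorem}

In both cases the largest prime factor grows at least exponentially in $n$, so infinitely many primes occur. Some hypothesis is needed in each theorem: fields of genus $0$ have class number $1$, and the cycle of length $p^n$ has $p^n$ spanning trees. Taking for $X$ a graph with one vertex, we get

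\begin{corollary}\label{icor}
Fix $d\ge2$, a prime $p$ and a finite generating set of $\SL_d(\Z)$. The largest prime factor of the number of spanning trees of the corresponding Cayley graph of $\SL_d(\Z/p^n\Z)$ tends to infinity with $n$.
\end{corollary}

We do not estimate the contribution of any individual prime. Instead we factor the class number into $L$-values and compare one factor with a Galois conjugate of itself. Small primes divide the two to the same extent, and if the factor is well chosen then most of the two Euler products cancels too. The group $\SL_2$ already shows the whole mechanism:

\begin{example}\label{exintro}
Suppose $p$ is odd, $\Gal(K_\infty/K)=\SL_2(\Z_p)$, and the constant field does not grow in the tower. Let $H$ consist of the matrices that are congruent modulo $p^{n+1}$ to $\mathrm{diag}(t,t^{-1})$ for some $t\in1+p\Z_p$. Let $\chi$ be induced from a character of $H$ of order $p^n$ that depends only on $t$, and let $\sigma$ generate $\Gal(\Q(\mu_{p^n})/\Q(\mu_{p^{n-1}}))$.

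\noindent
(i) The value $\alpha\in\Z[\mu_{p^n}]$ of the $L$-polynomial of $\chi$ at $1$ divides the class number of the field cut out by $\SL_2(\Z/p^{n+1}\Z)$. If no prime factor of its norm satisfies $\ell^{p-1}\equiv1\bmod p^n$, then $u=\sigma(\alpha)/\alpha$ is a unit.

\noindent
(ii) The degree of $\chi$ is about $p^{2n}$. However, $\sigma$ moves $\chi(g)$ only if the eigenvalues of $g$ are distinct modulo $p^2$, and at these elements $\chi$ is bounded independently of $n$ (Prop.~\ref{propchar}). With the Riemann hypothesis for curves, this implies that the conjugates of $u$ and of $u^{-1}$ have bounded mean square (Prop.~\ref{propmoment}).

\noindent
(iii) For large $n$, a unit of relative norm $1$ with this property is a root of unity (Lemma~\ref{lemunit}). But a single Frobenius element contributes a term to $\log|u|$ that the others cannot cancel (Prop.~\ref{propnonzero}), a contradiction.
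\end{example}

The paper is arranged along the same lines. In \S\ref{scyc} we give a criterion for a cyclotomic integer to have a large prime factor. In \S\ref{slie} we construct, for an arbitrary $p$-adic Lie group, characters that behave like the $\chi$ of the example. In \S\ref{seuler} we estimate their Euler products, in a setting that covers both curves and graphs. Theorems \ref{ithmcurves} and \ref{ithmgraphs} are deduced in \S\ref{sscurves} and \S\ref{ssgraphs}.

This falls short of a full answer to Question \ref{question}. We say nothing about pro-$p$ groups that are far from being analytic, about graphs with solvable Lie algebra, or about towers in characteristic $p$ whose genus grows doubly exponentially. Nor do we prove an analogue of Washington's boundedness theorem.

\smallskip

As for earlier work, the genus and the $p$-part of the class number in $\Z_p$- and $\Z_p^d$-towers of curves have been studied by Gold--Kisilevsky \cite{GK}, Kosters--Wan \cite{KW} and Wan \cite{Wan}. For $\Z_p$-towers of graphs, Lei and Valli\`eres \cite{LV} determined the growth of the $\ell$-part for $\ell\ne p$, and showed under additional hypotheses that infinitely many primes occur. We know of no previous general result of this kind for curves or graphs when the Lie algebra is semisimple. That a fixed prime is finitely decomposed in $\Q(\mu_{p^\infty})$ is also what drives Washington's arguments. Bounding the number of terms of a cyclotomic integer by its mean square is due to Cassels \cite{Cas}, the use of submersions to control characters goes back to Harish-Chandra \cite{HC}, and the diameter bound in \S\ref{ssgraphs} is the Solovay--Kitaev argument of Gamburd--Shahshahani \cite{GS}, Dinai \cite{Din} and Bradford \cite{Bra}.

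\begin{notation}
The prime $p$ and the infinite compact $p$-adic Lie group $G$ are fixed. Representations of $G$ are complex and factor through finite quotients. Haar measures on compact groups have total mass $1$. We write
\smallskip

\begin{tabular}{ll}
$\fg$, $\fg_0$ & the Lie algebra of $G$ and the Lie lattice of $G_0$,\\
               & so that $G_n=\exp(p^n\fg_0)$;\\
$\mu_m$        & the complex $m$th roots of unity;\\
$s_n$          & $1+p^{n-1}$;\\
$\sigma_n$     & the automorphism $\zeta\mapsto\zeta^{s_n}$ of $\Q(\mu_{p^n})$, for $n\ge2$;\\
$M(\alpha)$    & the mean of $|\alpha'|^2$ over the conjugates $\alpha'$ of $\alpha\in\bar\Q$;\\
$h(F)$         & the number of degree $0$ divisor classes of a function field $F$;\\
$\kappa(X)$    & the number of spanning trees of a graph $X$.
\end{tabular}
\smallskip

\noindent
Thus $\sigma_n$ has order $p$ and fixed field $\Q(\mu_{p^{n-1}})$. Implied constants may depend on the tower, but never on $n$.
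\end{notation}

\section{Cyclotomic integers with large prime factors}\label{scyc}

\subsection{Units of bounded mean square}

\begin{lemma}\label{lemunit}
For every integer $B\ge1$ there is an $n_0$ with the following property. If $n\ge n_0$ and $u$ is a unit of $\Z[\mu_{p^n}]$ with
$$
  M(u)\le B,\qquad M(u^{-1})\le B,\qquad \prod_{i=0}^{p-1}\sigma_n^i(u)=1,
$$
then $u$ is a root of unity.
\end{lemma}

\begin{proof}
Let $\zeta$ generate $\mu_{p^n}$. Every $\alpha\in\Z[\zeta]$ is uniquely of the form $\sum_{0\le a<p^{n-1}}\alpha_a\zeta^a$ with $\alpha_a\in\Z[\mu_p]$. The conjugates of $\zeta$ over $\Q(\mu_p)$ are the elements of $\zeta\mu_{p^{n-1}}$, so orthogonality of characters gives $M(\alpha)=\sum_a M(\alpha_a)$. A non-zero algebraic integer has $M\ge1$, by the inequality between the arithmetic and geometric means. Hence at most $M(\alpha)$ of the $\alpha_a$ are non-zero. So there is a set $A$ of at most $2B$ integers such that both $u$ and $u^{-1}$ are $\Q(\mu_p)$-linear combinations of the $\zeta^a$ with $a\in A$.

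By Dirichlet's box principle, there is an integer $1\le t\le(5p)^{2B}$ for which all the numbers $ta/p^n$ with $a\in A$ are within $1/(5p)$ of an integer. Write $t=p^et'$ with $p\nmid t'$. As $e$ is bounded in terms of $B$, we may assume that $n\ge e+2$. Put $m=p^{n-e-1}$. Then
$$
  t'a\equiv r_a \pmod{p^{n-e}} \qquad\text{with }\ |r_a|\le m/5 .
$$
Let $\xi$ be the generator of $\mu_{p^n}$ with $\xi^{t'}=\zeta$, and let $E=\Q(\mu_{p^{e+1}})$. Since $\zeta^a\in\xi^{r_a}\mu_{p^e}$, we have $u=U(\xi)$ and $u^{-1}=V(\xi)$ for Laurent polynomials $U,V$ over $E$ with exponents in $[-m/5,m/5]$.

The Laurent polynomial $UV-1$ has exponents in $[-2m/5,2m/5]$ and vanishes at $\xi$, which has degree $m$ over $E$. It is therefore zero, and $U$ is a monomial. So $u=\gamma\xi^r$ with $\gamma\in E$. As $\sigma_n$ fixes $E$, the condition on the norm shows that $\gamma^p$ is a root of unity. Hence so is $u$.
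\end{proof}

\subsection{A criterion}

\begin{proposition}\label{propcrit}
For every integer $B\ge1$ there is an $n_0$ with the following property. Let $n\ge n_0$, let $\alpha\in\Z[\mu_{p^n}]$ be non-zero, and put $u=\sigma_n(\alpha)/\alpha$. Suppose that $M(u)$ and $M(u^{-1})$ are at most $B$, and that $u$ is not a root of unity. Then the norm of $\alpha$ to $\Q$ has a prime factor $\ell$ with
$$
  \ell^{p-1}\equiv\pm1\pmod{p^{n-1}}.
$$
\end{proposition}

\begin{proof}
Take $n_0\ge4$ as in Lemma \ref{lemunit}. Then $u$ is not a unit, so the ideal $(\alpha)$ is not fixed by $\sigma_n$, and nor is one of its prime factors. Let $\ell$ be the rational prime below that factor. There is only one prime above $p$, so $\ell\ne p$. The decomposition group at $\ell$ is the subgroup of $(\Z/p^n\Z)^\times$ generated by $\ell$, and it does not contain $s_n$.

If $p$ is odd, $s_n$ generates the only subgroup of order $p$. So the order of $\ell$ is prime to $p$, and $\ell^{p-1}\equiv1\bmod p^n$. If $p=2$, the squares form a cyclic $2$-group whose element of order $2$ is $s_n$. So $\ell^2\equiv1\bmod2^n$, and $\ell\equiv\pm1\bmod 2^{n-1}$.
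\end{proof}

\begin{remark}
The bound on the mean squares cannot be omitted, as one sees from $\alpha=1-\zeta$, whose norm is $p$.
\end{remark}

\section{Characters induced from Cartan subgroups}\label{slie}

We use the standard dictionary between $p$-adic Lie groups and their Lie algebras, for which see \cite{DDMS} and \cite{Ser}.

\subsection{Choice of the subgroup}

The point of the next lemma is that \emph{every} element on which $\lambda$ is a unit is regular. We arrange this by making the subgroup long in one regular direction and thin in all the others.

\begin{lemma}\label{lemT}
There are a closed subgroup $T\subset G$ and a continuous surjective homomorphism $\lambda:T\to\Z_p$ such that, with $R=\lambda^{-1}(\Z_p^\times)$, the map
$$
  \Phi:G\times R\longrightarrow G,\qquad (x,t)\longmapsto xtx^{-1}
$$
is a submersion of compact $p$-adic manifolds.
\end{lemma}

\begin{proof}
Take a regular element $Y\in\fg$, and let $\ft$ be the generalised kernel of $\ad Y$. This is a Cartan subalgebra (\cite{Bou} Ch.~VII, \S2), so it is non-zero and nilpotent, and $\ft\ne[\ft,\ft]$. The map $\ad Y$ is invertible on $\fg/\ft$. This is an open condition on $Y\in\ft$, so after moving $Y$ inside $\ft$ we may assume that $Y\notin[\ft,\ft]$. Choose a linear form on $\ft$ that kills $[\ft,\ft]$ but not $Y$. It integrates to a homomorphism $\lambda:T_0\to\Q_p$ on some compact subgroup $T_0\subset G$ with Lie algebra $\ft$.

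Replace $Y$ by a small multiple, so that $t_0=\exp Y$ lies in $T_0$ and
$$
  \Ad(t_0^a)-1=\exp(a\ad Y)-1
$$
is invertible on $\fg/\ft$ for all $a\in\Z_p^\times$. Scale $\lambda$ so that $\lambda(t_0)=1$. The groups $N_m=\ker\lambda\cap G_m$ are normal in $T_0$ and shrink to the identity. As $t_0^{\Z_p^\times}$ is compact, we can fix $m$ so large that $\Ad(t)-1$ is invertible on $\fg/\ft$ for every $t\in t_0^{\Z_p^\times}N_m$.

Put $T=t_0^{\Z_p}N_m$. It has Lie algebra $\ft$, and $\lambda(T)=\Z_p$ and $R=t_0^{\Z_p^\times}N_m$. After translation, the differential of $\Phi$ at $(1,t)$ is
$$
  \fg\oplus\ft\longrightarrow\fg,\qquad (Z,Z')\longmapsto(\Ad(t^{-1})-1)Z+Z',
$$
which is onto. Since $\Phi$ is $G$-equivariant, it is a submersion everywhere.
\end{proof}

From now on $T$, $\lambda$, $R$ and $\Phi$ are fixed.

\begin{lemma}\label{lemsub}
There are positive integers $C$ and $c$ such that for all $n\ge1$:
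\begin{enumerate}
\item for every open $U\subset G$, the Haar measure of $\Phi^{-1}(U)$ in $G\times T$ is at most $C$ times that of $U$;
\item $\lambda(T\cap G_{n+c})\subset p^n\Z_p$;
\item if $t\in R$, then every element of $tG_{n+c}$ is conjugate in $G$ to some $t'\in R$ with $\lambda(t')\equiv\lambda(t)\bmod p^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $G$ a metric in which the balls of radius $p^{-n}$ are the cosets of $G_n$. By the implicit function theorem (\cite{Ser} Part II, Ch.~III), $G\times R$ is covered by compact open sets on each of which $\Phi$ is, in suitable analytic coordinates, a projection $\Z_p^{\dim G+\dim T}\to\Z_p^{\dim G}$. Finitely many of them suffice. Analytic coordinates on a compact set distort Haar measure and distances by bounded factors. This gives (1). It also shows that, for small $\epsilon$, a point within $\epsilon$ of $\Phi(1,t)$ has a preimage within $O(\epsilon)$ of $(1,t)$, uniformly in $t\in R$. Since $\lambda$ is analytic on a compact group it is Lipschitz, and (2) and (3) follow for large $c$.
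\end{proof}

\subsection{The induced characters}\label{sschar}

Let $H_n=TG_{n+c}$. By Lemma \ref{lemsub}(2), the reduction of $\lambda$ modulo $p^n$ extends to a surjective homomorphism
$$
  \lambda_n:H_n\longrightarrow\Z/p^n\Z
$$
that is trivial on $G_{n+c}$. For $\zeta\in\mu_{p^n}$ let $\chi_{n,\zeta}=\Ind_{H_n}^G\zeta^{\lambda_n}$. This is a character of $G/G_{n+c}$, and it has no trivial constituent if $\zeta\ne1$. Explicitly,
\begin{equation}\label{eqchi}
  \chi_{n,\zeta}=\sum_{a\in\Z/p^n\Z}f_{n,a}\,\zeta^a,
\end{equation}
where
$$
  f_{n,a}(g)=\#\{xH_n\in G/H_n\ :\ x^{-1}gx\in H_n,\ \lambda_n(x^{-1}gx)=a\}.
$$
The class function $f_{n,a}$ is induced from the indicator function of $\lambda_n^{-1}(a)$, so its mean over $G$ is $p^{-n}$. In the subscript we allow any $a$ that has a reduction modulo $p^n$. Finally, for $g\in G$ put
$$
  \Lambda(g)=\{\lambda(t)\ :\ t\in R\text{ is conjugate to }g\}\subset\Z_p^\times .
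$$

\begin{proposition}\label{propchar}
Let $n\ge1$ and $g\in G$, and let $a$ run through $(\Z/p^n\Z)^\times$.
\begin{enumerate}
\item $\sum_a f_{n,a}(g)\le C$.
\item $f_{n,a}(g)>0$ if and only if $a$ is the reduction of an element of $\Lambda(g)$. In particular $\Lambda(g)$ has at most $C$ elements.
\item $f_{n,a}\le Cf_{j,a}$ for $1\le j\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $N=G_{n+c}$. We compute the measure of $\Phi^{-1}(gN)$. For fixed $x$, we need $t\in R\cap x^{-1}gxN$. This set is empty unless $x^{-1}gx$ lies in $H_n$ and $\lambda_n(x^{-1}gx)$ is a unit. In that case it is a coset of $T\cap N$, of measure $1/[H_n:N]$. So $\Phi^{-1}(gN)$ has measure
$$
  \frac{\sum_af_{n,a}(g)}{[G:H_n]}\cdot\frac1{[H_n:N]}=\frac{\sum_af_{n,a}(g)}{[G:N]} .
$$
Now apply Lemma \ref{lemsub}(1).

(2) One direction is clear from the definition, and the other is Lemma \ref{lemsub}(3). With (1), it follows that $\Lambda(g)$ has at most $C$ residues modulo every power of $p$.

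(3) If $f_{n,a}(g)>0$ then $f_{j,a}(g)\ge1$ by (2), while $f_{n,a}(g)\le C$ by (1).
\end{proof}

\section{Euler products}\label{seuler}

\subsection{Admissible measures}

In the applications, $\nu_k$ below will record the Frobenius elements of the points of a curve over $\F_{q^k}$, or the monodromy of the closed walks of length $k$ in a graph. We write $\nu_k(f)$ for $\int f\,d\nu_k$.

\begin{definition}\label{defadm}
A sequence $(\nu_k)_{k\ge1}$ of positive Borel measures on $G$ is \emph{admissible} if it has the following three properties.
\begin{itemize}
\item[(A1)] The total masses $\nu_k(G)$ are bounded.
\item[(A2)] There are real numbers $\tau_n\ge1$ with $\log\tau_n=o(n)$ such that
$$
  |\nu_k(\chi)|\le\exp(\tau_n-k/\tau_n)
$$
for all $k,n\ge1$ and all non-trivial irreducible characters $\chi$ of $G/G_n$.
\item[(A3)] Every non-empty open subset of $G$ that is stable under conjugation contains an atom of some $\nu_k$.
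\end{itemize}
For a character $\chi$ with no trivial constituent we then put
$$
  E(\chi)=\sum_{k\ge1}\frac{\nu_k(\chi)}k ,
$$
which converges by (A2).
\end{definition}

The main result of this section is

\begin{theorem}\label{thmmain}
Let $(\nu_k)$ be admissible and let $\varepsilon=\pm1$. Suppose that for every $n$ we are given a polynomial $A_n$ over $\Z$ and a real number $w_n>0$ with
$$
  |A_n(\zeta)|=w_n\exp\bigl(\varepsilon\re E(\chi_{n,\zeta})\bigr)
$$
for all generators $\zeta$ of $\mu_{p^n}$. Then for all large $n$ the integer $\prod_\zeta A_n(\zeta)$, the product being over these generators, has a prime factor $\ell$ with $\ell^{p-1}\equiv\pm1\bmod p^{n-1}$.
\end{theorem}

The proof occupies the rest of \S\ref{seuler}. For $n\ge2$, $a\in\Z/p^n\Z$ and $\zeta\in\mu_{p^n}$ set
$$
  b_{n,k}(a)=\nu_k(f_{n,a/s_n})-\nu_k(f_{n,a}),\qquad
  B_{n,k}(\zeta)=\sum_a b_{n,k}(a)\,\zeta^a .
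$$
By \eqref{eqchi},
\begin{equation}\label{eqB}
  B_{n,k}(\zeta)=\nu_k(\chi_{n,\zeta^{s_n}})-\nu_k(\chi_{n,\zeta}).
\end{equation}
If $p\mid a$ then $a/s_n=a$, so $b_{n,k}(a)=0$. Thus only the functions controlled by Proposition \ref{propchar} contribute.

\begin{lemma}\label{lemb}
Uniformly in $n$, $k$ and $a$, we have
\begin{enumerate}
\item $\sum_a|b_{n,k}(a)|\le C_1$ for a constant $C_1$;
\item $|b_{n,k}(a)|\ll_N k^{-N}$ for every $N\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from (A1) and Proposition \ref{propchar}(1).

(2) We may assume that $k\ge2$ and that $a$ is a unit. Let $j\ge1$ be the least integer with $p^j\ge k^N$. For $1\le i\le j$ and a unit $a'$ modulo $p^i$, the class function $f_{i,a'}$ on $G/G_{j+c}$ is bounded by $C$ and has mean $p^{-i}$. In its expansion into irreducible characters, every coefficient has absolute value at most $C$. So (A2) gives
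$$
  |\nu_k(f_{i,a'})-p^{-i}\nu_k(G)|\le C\,[G:G_{j+c}]\,\exp(\tau_{j+c}-k/\tau_{j+c}).
$$
For fixed $N$ and $k\to\infty$, the index is bounded by a power of $k$, and $\tau_{j+c}=k^{o(1)}$. Hence
\begin{equation}\label{eqequi}
  \nu_k(f_{i,a'})=p^{-i}\nu_k(G)+O_N(k^{-N})\qquad(1\le i\le j).
\end{equation}
If $n\le j$, apply \eqref{eqequi} with $i=n$ to both terms of $b_{n,k}(a)$; the main terms cancel. If $n>j$, then each of the two terms is small by itself, because
$$
  0\le\nu_k(f_{n,a'})\le C\nu_k(f_{j,a'})\ll_N p^{-j}+k^{-N}\ll k^{-N}
$$
by Proposition \ref{propchar}(3), \eqref{eqequi} and (A1).
\end{proof}

In particular the series
$$
  \beta_n(a)=\sum_{k\ge1}\frac{b_{n,k}(a)}k,\qquad
  D_n(\zeta)=\sum_{k\ge1}\frac{B_{n,k}(\zeta)}k=\sum_a\beta_n(a)\,\zeta^a
$$
converge absolutely.

\subsection{An upper bound}

\begin{proposition}\label{propmoment}
The mean of $\exp(2|D_n(\zeta)|)$ over the generators $\zeta$ of $\mu_{p^n}$ is bounded independently of $n$.
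\end{proposition}

\begin{proof}
At least half of the elements of $\mu_{p^n}$ are generators, so we may average over the whole group. By Lemma \ref{lemb} and Parseval's identity, $|B_{n,k}(\zeta)|\le C_1$ and
\begin{equation}\label{eqpars}
  p^{-n}\sum_{\zeta\in\mu_{p^n}}|B_{n,k}(\zeta)|^2=\sum_a b_{n,k}(a)^2\ll_N k^{-N}.
\end{equation}
Let $k(\zeta)$ be the largest $k$ with $|B_{n,k}(\zeta)|>1/k$, or $1$ if there is none; it is finite by \eqref{eqpars}. Splitting the series for $D_n$ at $k(\zeta)$, we find
$$
  |D_n(\zeta)|\le C_1(1+\log k(\zeta))+2 .
$$
By \eqref{eqpars}, the proportion of $\zeta$ with $k(\zeta)=k$ is $O_N(k^{2-N})$. So the mean in question is
$$
  \ll_N\ \sum_{k\ge1}k^{2C_1+2-N},
$$
and we take $N=2C_1+4$.
\end{proof}

\subsection{Non-vanishing}

\begin{proposition}\label{propnonzero}
For all large $n$ there is a generator $\zeta$ of $\mu_{p^n}$ with $\re D_n(\zeta)\ne0$.
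\end{proposition}

\begin{proof}
If $\zeta$ is not a generator, then $\zeta^{s_n}=\zeta$, and $D_n(\zeta)=0$ by \eqref{eqB}. So it is enough to show that
$$
  2\re D_n(\zeta)=\sum_a\bigl(\beta_n(a)+\beta_n(-a)\bigr)\zeta^a
$$
is not identically zero on $\mu_{p^n}$, that is, to find one non-zero coefficient.

The image of the submersion $\Phi$ is open and stable under conjugation. By (A3), it contains an element $g_0$ with $\nu_{k_0}(\{g_0\})>0$ for some $k_0$. Choose $x\in\Lambda(g_0)$. By Proposition \ref{propchar}(2),
\begin{equation}\label{eqatom}
  \nu_{k_0}(f_{n,x})\ge\nu_{k_0}(\{g_0\})\qquad\text{for all }n.
\end{equation}

Let $x'=\pm x$. If $f_{n,x'/s_n}(g)>0$, then $\Lambda(g)$ contains an element $y\equiv x'/s_n\bmod p^n$, and this element has $\ord_p(y-x')=n-1$. As $\Lambda(g)$ is finite, for a given $g$ this happens for only finitely many $n$. So the functions $f_{n,x'/s_n}$ tend to $0$ pointwise. They are bounded by $C$, and therefore
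\begin{equation}\label{eqlimit}
  \lim_{n\to\infty}\nu_k(f_{n,x'/s_n})=0\qquad\text{for every }k.
\end{equation}

Since the measures are positive, \eqref{eqatom} and \eqref{eqlimit} show that
$$
  \limsup_{n\to\infty}b_{n,k}(\pm x)\le0\ \text{ for all }k,\qquad
  \limsup_{n\to\infty}b_{n,k_0}(x)\le-\nu_{k_0}(\{g_0\}).
$$
By Lemma \ref{lemb}(2), the series for $\beta_n(\pm x)$ converge uniformly in $n$. Hence
$$
  \limsup_{n\to\infty}\bigl(\beta_n(x)+\beta_n(-x)\bigr)\le-\nu_{k_0}(\{g_0\})/k_0<0 ,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $\alpha$ be the value of $A_n$ at a generator of $\mu_{p^n}$. It is non-zero by hypothesis. The conjugates of $u=\sigma_n(\alpha)/\alpha$ are the numbers $A_n(\zeta^{s_n})/A_n(\zeta)$, where $\zeta$ runs through the generators. By \eqref{eqB}, their absolute values are $\exp(\varepsilon\re D_n(\zeta))$. So $M(u)$ and $M(u^{-1})$ are bounded independently of $n$ by Proposition \ref{propmoment}, and for large $n$ the element $u$ is not a root of unity by Proposition \ref{propnonzero}. The result follows from Proposition \ref{propcrit}.
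\end{proof}

\section{Class numbers and spanning trees}\label{sapps}

\subsection{Application to curves}\label{sscurves}

We recall what we need about $L$-functions; see \cite{Weil} and \cite{Ros} Ch.~5, 8, 9. For a global function field $F$, write $P_F(z)$ for the numerator of its zeta function over its own constant field, so that $h(F)=P_F(1)$. Suppose $F/K$ is finite and Galois, and both fields have constant field $\F_q$. By Weil's theorem, the Artin $L$-function of a non-trivial irreducible character $\chi$ of $\Gal(F/K)$ is a polynomial
\begin{equation}\label{eqweil}
  L(\chi,z)=\prod\nolimits_i(1-\gamma_iz),\qquad|\gamma_i|=\sqrt q,
\end{equation}
where the $\gamma_i$ are algebraic integers. The polynomial $P_F$ has the same shape, its degree is twice the genus, and
\begin{equation}\label{eqartin}
  P_F(z)=P_K(z)\prod\nolimits_{\chi\ne1}L(\chi,z)^{\chi(1)} .
\end{equation}
The constant extension of $F$ of degree $m$ has class number $\prod_{\zeta\in\mu_m}P_F(\zeta)$.

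\begin{theorem}[=Theorem \ref{ithmcurves}]
Let $K_\infty/K$ be an infinite, finitely ramified $p$-adic Lie extension of a global function field, with $g_n>0$ for some $n$. In characteristic $p$, assume that $\log\log(g_n+3)=o(n)$. Then for all large $n$, the number $h(K_n)$ has a prime factor $\ell$ with $\ell^{p-1}\equiv\pm1\bmod p^{n-O(1)}$.
\end{theorem}

\begin{proof}
\emph{Case 1: the constant field of $K_\infty$ is finite.}
Replacing $K$ by a layer only shifts the index $n$, so we may assume that all the layers have the same constant field $\F_q$ as $K$. If $p\nmid q$, then $K_n/K_0$ is a tame extension ramified in a fixed finite set, and $g_n\ll p^{n\dim G}$ by the Riemann--Hurwitz formula. So $\log\log(g_n+3)=o(n)$ in every characteristic.

For each place $v$ of $K$ choose a place of $K_\infty$ above it, with inertia group $I_v$ and Frobenius element $\Frob_v$ in $G=\Gal(K_\infty/K)$. Let $\delta_{v,m}$ be the $I_v$-invariant probability measure on the coset $\Frob_v^mI_v$, and put
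$$
  \nu_k=q^{-k}\sum_{\deg v\mid k}(\deg v)\,\delta_{v,k/\deg v}.
$$
By the definition of Artin $L$-functions,
\begin{equation}\label{eqlogL}
  L(\chi,z)=\exp\sum_{k\ge1}\nu_k(\chi)\frac{(qz)^k}k .
\end{equation}

We check that $(\nu_k)$ is admissible. The number $q^k\nu_k(G)$ counts the $\F_{q^k}$-points on the smooth projective curve with function field $K$, which gives (A1). Comparing \eqref{eqlogL} with \eqref{eqweil} and \eqref{eqartin}, we get $|\nu_k(\chi)|\le2g_nq^{-k/2}$ for every non-trivial irreducible character of $G/G_n$. This gives (A2), with $\tau_n=3+\log(2g_n+1)$. For (A3), use the Chebotarev density theorem: a non-empty open set that is stable under conjugation contains $\Frob_v$ for some $v$ unramified in $K_\infty$, and this element is an atom of $\nu_{\deg v}$.

Now let $\zeta$ generate $\mu_{p^n}$. Then $L(\chi_{n,\zeta},z)$ is the abelian $L$-function of the character $\zeta^{\lambda_n}$ over the fixed field of $H_n$. It is a product of polynomials of the form \eqref{eqweil}, and its coefficients lie in $\Z[\zeta]$. For different generators $\zeta$ these polynomials are Galois conjugate. So they have a common degree $d_n$, and there is a polynomial $A_n$ over $\Z$ with $A_n(\zeta)=L(\chi_{n,\zeta},1)$ for every generator $\zeta$. If $|\gamma|=\sqrt q$ then $|1-\gamma|=\sqrt q\,|1-\gamma/q|$. The series \eqref{eqlogL} for $\chi_{n,\zeta}$ converges when $|z|<q^{-1/2}$, so
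$$
  |A_n(\zeta)|=q^{d_n/2}\,|L(\chi_{n,\zeta},1/q)|=q^{d_n/2}\exp\bigl(\re E(\chi_{n,\zeta})\bigr).
$$
For large $n$, Theorem \ref{thmmain} gives a prime $\ell$ with $\ell^{p-1}\equiv\pm1\bmod p^{n-1}$ that divides $\prod_\zeta A_n(\zeta)$. Some prime above $\ell$ then divides $L(\chi,1)$ for a non-trivial irreducible character $\chi$ of $G/G_{n+c}$. By \eqref{eqartin}, $\ell$ divides $h(K_{n+c})$.

\smallskip
\emph{Case 2: the constant field of $K_\infty$ is infinite.}
The group $G_0$ acts on the constants through a quotient isomorphic to $\Z_p$, and $G_n$ maps onto $p^n\Z_p$. Fix $n_1$ with $g_{n_1}>0$ and put $F=K_{n_1}$. Then the constant field of $K_n$ has degree $p^{n-n_1}$ over that of $F$. Applying \eqref{eqartin} over the corresponding constant extension of $F$, we see that $h(K_n)$ is divisible by the product of the $P_F(\zeta)$ over $\zeta\in\mu_{p^{n-n_1}}$.

Write $P_F(z)=P(z^{p^e})$ with $e$ maximal. Then $P(0)=1$, all the zeros of $P$ lie in $|z|<1$, and $P$ is not a polynomial in $z^p$. Let $m=n-n_1-e$, let $\zeta$ generate $\mu_{p^m}$, and put $\omega=\zeta^{p^{m-1}}$. The algebraic integer $\alpha=P(\zeta)$ divides $h(K_n)$, and
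$$
  u=\sigma_m(\alpha)/\alpha=P(\omega\zeta)/P(\zeta).
$$
As $P$ has no zeros on the unit circle, the conjugates of $u^{\pm1}$ are bounded independently of $m$.

Suppose that $u$ is a root of unity. Then
$$
  P(\omega z)P(\omega^{-1}z^{-1})=P(z)P(z^{-1})
$$
at the $p^{m-1}$ conjugates of $\zeta$ over $\Q(\omega)$. For large $m$ this is therefore an identity of Laurent polynomials. Comparing the zeros in $0<|z|<1$ gives $P(\omega z)=P(z)$, contrary to the choice of $e$. So for large $n$, Proposition \ref{propcrit} applies to $\alpha$ and gives the required prime.
\end{proof}

\begin{example}
Let $\mathcal E/K$ be an elliptic curve with non-constant $j$-invariant, and let $p$ be prime to the characteristic. The subfield of $K(\mathcal E[p^\infty])$ fixed by the scalar matrices has an open subgroup of $\PGL_2(\Z_p)$ as its Galois group. No layer has a $\Z_p$-extension inside this tower, and it falls under Case 1. In characteristic $p$, Case 1 includes every finitely ramified geometric $\Z_p$-tower whose genus is eventually a polynomial in $p^n$, that is, the genus stable towers of \cite{KW}.
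\end{example}

\subsection{Application to graphs}\label{ssgraphs}

There is no Riemann hypothesis for a general tower of graphs. For semisimple $\fg$ the following known bound \cite{GS,Din,Bra} is an adequate substitute. We include the short proof.

\begin{lemma}\label{lemdiam}
Suppose that $\fg=[\fg,\fg]$, and that $S$ is a finite symmetric set generating a dense subgroup of $G$. Then the diameter $r_n$ of $G/G_n$ with respect to $S$ is bounded by a polynomial in $n$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be a basis of $\fg_0$, and choose $b$ with $p^b\fg_0\subset\sum_i[e_i,\fg_0]$. For $g\in G_{2m+b}$ we can write $\log g=\sum_i[p^me_i,p^my_i]$ with $y_i\in\fg_0$. By the Campbell--Hausdorff formula, after increasing $b$ we have, for all large $m$,
$$
  g\equiv\prod_{i=1}^d\bigl[\exp(p^me_i),\exp(p^my_i)\bigr]\pmod{G_{3m-b}},
$$
the brackets now denoting group commutators. As $[G_m,G_{2m}]\subset G_{3m}$, the congruence still holds if each entry is replaced by a word in $S$ of length at most $r_{2m}$ that agrees with it modulo $G_{2m}$. Every element of $G$ is the product of a word of length at most $r_{2m+b}$ and such a $g$. So
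$$
  r_{3m-b}\le r_{2m+b}+4d\,r_{2m}\le(4d+1)\,r_{2m+b}.
$$
It follows that $r_n\le(4d+1)\,r_{\lfloor3n/4\rfloor}$ for large $n$, which implies the claim.
\end{proof}

Let $X$ be a finite connected graph with vertex set $V$. Loops and multiple edges are allowed, and every edge gives rise to two oriented edges $e,\bar e$. Choose a spanning tree. A homomorphism $\pi_1(X)\to G$ with dense image amounts to a choice of elements $\theta_e\in G$, with $\theta_{\bar e}=\theta_e^{-1}$, that are trivial on the tree and generate a dense subgroup. The layer $X_n$ has vertex set $V\times G/G_n$, with an edge from $(v,g)$ to $(v',g\theta_e)$ for every $e:v\to v'$.

For a unitary representation $\rho$ of $G$ on $W$, with character $\chi$, define an operator $\Delta_\chi$ on the functions $\phi:V\to W$ by
$$
  (\Delta_\chi\phi)(v)=\sum_{e:v\to v'}\bigl(\phi(v)-\rho(\theta_e)\phi(v')\bigr).
$$
It is self-adjoint, and
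\begin{equation}\label{eqenergy}
  \langle\Delta_\chi\phi,\phi\rangle=\tfrac12\sum_{v}\sum_{e:v\to v'}\|\phi(v)-\rho(\theta_e)\phi(v')\|^2 .
\end{equation}
So its eigenvalues lie in $[0,w]$, where $w$ is twice the largest degree of a vertex.

For the regular representation of $G/G_n$ this operator is the Laplacian of $X_n$. In particular the eigenvalues of every $\Delta_\chi$ are algebraic integers. By Kirchhoff's matrix-tree theorem, the product of the non-zero Laplacian eigenvalues of a connected graph is the number of vertices times the number of spanning trees. Decomposing the regular representation gives
\begin{equation}\label{eqtrees}
  [G:G_n]\,\kappa(X_n)=\kappa(X)\prod\nolimits_{\chi\ne1}(\det\Delta_\chi)^{\chi(1)},
\end{equation}
where $\chi$ runs through the non-trivial irreducible characters of $G/G_n$.

\begin{theorem}[=Theorem \ref{ithmgraphs}]
Suppose that $\fg$ is not solvable. Then for all large $n$, the number $\kappa(X_n)$ has a prime factor $\ell$ with $\ell^{p-1}\equiv\pm1\bmod p^{n-O(1)}$.
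\end{theorem}

\begin{proof}
Assume first that $\fg$ is semisimple. The operator $1-\Delta_\chi/w$ is obtained by applying $\rho$ to a $V\times V$ matrix $\Pi$ over the group ring $\R[G]$, and all the coefficients of $\Pi$ are non-negative. Let $\nu_k$ be the sum of the diagonal entries of $\Pi^k$, viewed as a finitely supported positive measure on $G$. Then
$$
  \nu_k(\chi)=\tr\,(1-\Delta_\chi/w)^k .
$$
Taking $\chi=1$ gives $\nu_k(G)\le|V|$, which is (A1). The product of the $\theta_e$ along a closed walk of length $k$ is an atom of $\nu_k$, and these products are dense, which gives (A3).

For (A2), let $\chi$ be a non-trivial irreducible character of $G/G_n$, and let $\phi$ be a unit eigenvector of $\Delta_\chi$ with eigenvalue $\eta$. Fix a vertex $v_0$ and put $y=\phi(v_0)$. Every summand in \eqref{eqenergy} is at most $2\eta$. Using first the edges of the tree and then the others, we get
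$$
  \|\phi(v)-y\|\ll\sqrt\eta,\qquad\|\rho(\theta_e)y-y\|\ll\sqrt\eta
$$
for all $v$ and $e$. Hence $\|\rho(g)y-y\|\ll r_n\sqrt\eta$ for every $g\in G$, where $r_n$ is the diameter for $S=\{\theta_e\}$. The average of $\rho(g)y$ over $G$ is $0$, so $\|y\|\ll r_n\sqrt\eta$. As $\phi$ has norm $1$, it follows that $\eta\ge\eta_0r_n^{-2}$ for a constant $\eta_0>0$. Therefore
$$
  |\nu_k(\chi)|\le|V|\,[G:G_n]\,\exp\bigl(-k\eta_0/(wr_n^2)\bigr),
$$
and by Lemma \ref{lemdiam} condition (A2) holds with $\tau_n$ polynomial in $n$.

In the standard basis, the representation with character $\chi_{n,\zeta}$ is given by monomial matrices whose non-zero entries are powers of $\zeta$. So there is a polynomial $A_n$ over $\Z$ such that, for all generators $\zeta$ of $\mu_{p^n}$,
$$
  A_n(\zeta)=\det\Delta_{\chi_{n,\zeta}}=w^{|V|[G:H_n]}\exp\bigl(-E(\chi_{n,\zeta})\bigr).
$$
By Theorem \ref{thmmain}, for all large $n$ the following holds:
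\begin{itemize}
\item[$(*)$] there are a prime $\ell$ with $\ell^{p-1}\equiv\pm1\bmod p^{n-O(1)}$ and a non-trivial irreducible character $\chi$ of $G/G_n$ such that some prime above $\ell$ divides $\det\Delta_\chi$.
\end{itemize}

Now let $\fg$ be any non-solvable Lie algebra, and $\fs\ne0$ its quotient by the radical. The image $G'$ of $G$ in $\GL(\fs)$ is a compact $p$-adic Lie group with Lie algebra $\fs$, so $(*)$ holds for $G'$. For some $m$ the group $G_m$ maps into $G'_0$, and then $G_{n+m}$ maps into $G'_n$ for all $n$. Inflating the characters, we see that $(*)$ holds for $G$ as well.

The prime $\ell$ in $(*)$ tends to infinity with $n$. So for large $n$ it does not divide $[G:G_n]=[G:G_0]\,p^{n\dim G}$, and by \eqref{eqtrees} it divides $\kappa(X_n)$.
\end{proof}

Corollary \ref{icor} is the case $G=\SL_d(\Z_p)$, with $G_0$ the principal congruence subgroup of level $p$ (level $4$ if $p=2$), and with one loop in $X$ for each generator.

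\end{document}
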